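\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\ns}{\nabla_{\sigma}}
\newcommand{\Ds}{\Delta_{\sigma}}
\newcommand{\divs}{\operatorname{div}_{\sigma}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Def}{\operatorname{Def}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf A direct proof of Landau rigidity in the rotated self-similar class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shi and Zhang proved that a rotated self-similar solution of the stationary Navier--Stokes equations in $\mathbb{R}^3\setminus\{0\}$ with $|u|\le M/|x|$ is a Landau solution if its rotation parameter $\alpha$ is small or large. We give a short direct proof. A Cauchy--Riemann system on the sphere and one integration by parts show that the distance from $u$ to the Landau family is controlled by $u+x\cdot\nabla u$. For small rotation this estimate closes by absorption and gives the explicit threshold $e^{-C(M+1)}$. For large rotation, Wirtinger's inequality and an interior estimate give the threshold $C(M+1)$. The proof uses no compactness argument and no classification of a linearized kernel. It also covers the discretely self-similar cases, and it contains a proof of \v{S}ver\'ak's theorem on self-similar solutions.
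\end{abstract}

\section{Introduction}

We study smooth solutions of the stationary Navier--Stokes system
\begin{equation}\label{eq:sns}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\mathbb{R}^3\setminus\{0\}
\end{equation}
which obey, for some $M>0$, the bound
\begin{equation}\label{eq:bound}
|u(x)|\le \frac{M}{|x|}.
\end{equation}
Both \eqref{eq:sns} and \eqref{eq:bound} are preserved by the scaling $(u,p)\mapsto(\lambda u(\lambda x),\lambda^2p(\lambda x))$.

The known examples are the jets of Landau \cite{L1944}; see \cite[\S 23]{LL1987}, \cite[\S 8]{T2018}, and \cite{S2011} for their history. We index them by a vector $c\in\mathbb{R}^3$ with $|c|<1$:
\begin{equation}\label{eq:Landau}
U_c(x)=-2\nabla\log\big(|x|-c\cdot x\big)+\frac{2(1-|c|^2)\,x}{(|x|-c\cdot x)^2}.
\end{equation}
In particular $U_0=0$. Let $(r,\theta,\phi)$ be spherical coordinates, with $\theta$ the azimuthal angle. For $c=e_3/a$ and $a>1$, formula \eqref{eq:Landau} takes the familiar form
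\[
U_c=\frac2r\Big(\frac{a^2-1}{(a-\cos\phi)^2}-1\Big)e_r-\frac{2\sin\phi}{r(a-\cos\phi)}\,e_\phi .
\]
This flow is driven by a point force $\beta(a)e_3$ at the origin, whose classical value \cite[\S 23]{LL1987} is
\begin{equation}\label{eq:beta}
\beta(a)=16\pi\Big(a+\frac{a^2}{2}\log\frac{a-1}{a+1}+\frac{4a}{3(a^2-1)}\Big)
=\frac{16\pi}{a}\sum_{j\ge0}\Big(\frac43-\frac1{2j+3}\Big)a^{-2j}\ge\frac{16\pi}{a}.
\end{equation}

Each $U_c$ is self-similar (SS), meaning that the scaling fixes it. To describe weaker symmetries, let $\R(\theta)=e^{\theta J}$, with $Jx=e_3\times x$, be the rotation about the $x_3$-axis. A solution is \emph{rotated self-similar} ($\alpha$-RSS) if
\begin{equation}\label{eq:RSS}
u(x)=\lambda\R(-2\alpha\log\lambda)\,u\big(\lambda\R(2\alpha\log\lambda)x\big)\qquad\text{for all }\lambda>0.
\end{equation}
It is \emph{rotated discretely self-similar} ($(\lambda,\alpha)$-RDSS) if
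\begin{equation}\label{eq:RDSS}
u(x)=\lambda\R(-\alpha)\,u\big(\lambda\R(\alpha)x\big)
\end{equation}
for one pair $\lambda>1$, $\alpha\in\mathbb{R}$. It is \emph{discretely self-similar} ($\lambda$-DSS) if \eqref{eq:RDSS} holds with $\alpha=0$.

\subsection{The rigidity problem and the main results}

Tian and Xin \cite{TX1998} showed that the fields $U_c$ are the only axisymmetric SS solutions. \v{S}ver\'ak \cite{S2011} reached the same conclusion without axisymmetry, and raised the following problem.

\begin{conjecture}\label{conj}
The Landau solutions are the only solutions of \eqref{eq:sns} that satisfy \eqref{eq:bound} for some $M$.
\end{conjecture}

Miura and Tsai \cite{MT2012} confirmed this for small $M$. Kwon and Tsai \cite{KT2021} gave evidence that no axisymmetric DSS branch leaves the Landau family. The dimension matters. The plane carries RSS solutions that are not SS \cite{GW2015}, whereas in dimensions $n\ge4$ the bound \eqref{eq:bound} forces $u=0$ \cite{BGLWX2025}.

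For arbitrary $M$ in three dimensions, Shi and Zhang \cite{SZ2026} recently proved rigidity for RSS solutions with small or large $\alpha$, and for DSS and RDSS solutions with $\lambda$ near $1$. Our purpose is to give a simpler proof of their theorems. In the three statements below, $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:RSS}
Let $u$ be an $\alpha$-RSS solution satisfying \eqref{eq:bound}. If
\[
|\alpha|<\alpha_-(M):=e^{-C(M+1)}\qquad\text{or}\qquad|\alpha|>\alpha_+(M):=C(M+1),
\]
then $u$ is a Landau solution.
\end{theorem}

\begin{theorem}\label{thm:DSS}
A $\lambda$-DSS solution satisfying \eqref{eq:bound} is a Landau solution if $0<\log\lambda<\frac{2\pi}{C(M+1)}$.
\end{theorem}

\begin{theorem}\label{thm:RDSS}
Put $N=C(M+1)$, and let $d=d(M,\alpha)$ be the least positive number of the form $|2\pi j-m\alpha|$ with $j,m\in\mathbb{Z}$ and $|m|\le N$. A $(\lambda,\alpha)$-RDSS solution satisfying \eqref{eq:bound} is a Landau solution if $0<\log\lambda<d/N$.
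\end{theorem}

\begin{remark}
The threshold $\alpha_+(M)$ has the same form as in \cite{SZ2026}. The other three thresholds are obtained there by contradiction and are not explicit. We say nothing about $\alpha_-\le|\alpha|\le\alpha_+$, and Conjecture \ref{conj} remains open.
\end{remark}

\subsection{Motivation from far-field behavior and isolated singularities}

Solutions of \eqref{eq:sns}--\eqref{eq:bound} arise when a steady flow of size $O(1/|x|)$ is rescaled at infinity or at a singular point. At infinity, Korolev and \v{S}ver\'ak \cite{KS2011} identified the leading term of a small exterior flow as a Landau solution. At an isolated singularity, $u=o(1/|x|)$ implies removability \cite{KK2006}, and the fields $U_c$ show that $o$ cannot be replaced by $O$. For large flows, both questions lead to Conjecture \ref{conj}. The RSS class is a natural first test, because it is still invariant under a one-parameter group.

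\subsection{Strategy of the proof}

For small $\alpha$, the proof in \cite{SZ2026} passes to a limit twice. \v{S}ver\'ak's theorem identifies the first limit as a Landau solution. The second limit lies in the self-similar kernel of the linearization at that solution, and this kernel is classified using a maximum principle lemma and the conformal geometry of $\Sp$. For large $\alpha$, a separate energy estimate is carried out on the projected profile system, with a Fourier multiplier to remove the pressure.

We work instead with the scaling derivative $w=u+x\cdot\nabla u$ of one given solution. The central estimate, Proposition \ref{prop:stability}, needs no symmetry. It says that on a fixed annulus
\begin{equation}\label{eq:intro}
\|u-U_c\|_{L^2}\le e^{C(M+1)}\|w\|_{L^2}\qquad\text{for some }c.
\end{equation}
To prove it, we show that the tangential part of the momentum flux tensor is of the size of $w$. The trace is small because, together with the radial vorticity, it solves a Cauchy--Riemann system on $\Sp$. The trace-free part is small by one integration by parts. Theorem \ref{thm:RSS} then follows in two ways.

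(i) An RSS solution has $w=-2\alpha\,\partial_\theta u$, and its force is vertical, so $U_c$ in \eqref{eq:intro} may be taken axisymmetric. This gives $\|w\|\le e^{C(M+1)}|\alpha|\,\|w\|$, and $w=0$ for small $\alpha$.

(ii) The field $w$ oscillates in $\log r$ with frequency at least $2|\alpha|$, while an interior estimate bounds its frequency by $C(M+1)$. So $w=0$ for large $\alpha$.

\begin{remark}
Several ingredients are borrowed. The radial vorticity, the function $\tau$ and the potential $\psi$ used below all appear in \v{S}ver\'ak's proof \cite{S2011}; for $w=0$, the divergence of \eqref{eq:CR} is his vorticity equation. The vanishing of the tangential momentum flux goes back to Landau's ansatz. Lemma \ref{lem:sim} is the similarity principle of Carleman, Bers and Vekua \cite{V1962}, and the weighted integral of a trace-free Hessian is a device of Obata \cite{O1971}. The vertical force and the Poincar\'e inequality in $\theta$ are both used in \cite{SZ2026}, whose treatment of fast rotation was inspired by the work of Pineau and Vicol \cite{PV2026} on backward self-similar blow-up. Apart from standard linear elliptic theory, we quote only the formulas \eqref{eq:Landau} and \eqref{eq:beta}.
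\end{remark}

\section{Formulation on $\Sp$ with the scaling derivative as error term}

From now on $(u,p)$ solves \eqref{eq:sns}--\eqref{eq:bound}. The letter $C$ denotes absolute constants. We write $X\lesssim Y$, or $X=O(Y)$, when $|X|\le e^{C(M+1)}Y$. The generators of scaling and rotation are
\[
Sv=v+x\cdot\nabla v,\qquad \Lr v=(Jx)\cdot\nabla v-Jv .
\]
They commute, and $\Lr$ acts as $\partial_\theta$ on components in the frame $(e_r,e_\theta,e_\phi)$. Set
\[
w=Su,\qquad q=2p+x\cdot\nabla p,\qquad A=\{\tfrac12<|x|<2\},\qquad \delta=\|w\|_{L^2(A)}.
\]
Differentiating the scaled solution at $\lambda=1$ gives
\begin{equation}\label{eq:w}
-\Delta w+\nabla q=-\dv(u\otimes w+w\otimes u),\qquad \dv w=0 .
\end{equation}

\begin{lemma}\label{lem:interior}
{\rm(i)} On $\Sp$ we have $|w|+|\nabla w|+|\nabla^2w|+|\nabla q|\lesssim\delta$.

{\rm(ii)} If $u$ is RSS, or RDSS with $\log\lambda\le1$, then $\delta=0$ implies $w\equiv0$, and
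\begin{equation}\label{eq:reverse}
\|Sw\|_{L^2(A)}+\|\Lr w\|_{L^2(A)}\le C(M+1)\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
If $-\Delta v+\nabla\pi=\dv G$ and $\dv v=0$, then $\Delta^2v=\curl\curl\dv G$. Interior regularity for $\Delta^2$ therefore gives the pressure-free Stokes estimate (cf.\ \cite{ST2000})
\begin{equation}\label{eq:Stokes}
\|v\|_{H^{j+1}(\Omega')}\le C_{j,\Omega',\Omega}\big(\|G\|_{H^j(\Omega)}+\|v\|_{L^2(\Omega)}\big),\qquad j\ge0,\quad\Omega'\Subset\Omega .
\end{equation}

(i) Apply \eqref{eq:Stokes} to $u$ on shrinking annuli, using $\|u\otimes u\|_{H^j}\le C_j\|u\|_{L^\infty}\|u\|_{H^j}$. This bounds each derivative of $u$ on $A$ by a polynomial in $M$. Next apply \eqref{eq:Stokes} to \eqref{eq:w} with $j=0,1,2,3$. Near $\Sp$ the $H^4$ norm of $w$, hence also its $C^2$ norm, is then $O(\delta)$. The bound on $\nabla q$ follows from \eqref{eq:w}.

(ii) An RSS solution is RDSS with $\lambda=e$, so assume \eqref{eq:RDSS}. For any field $v$ with this symmetry, $t\mapsto\int_{\Sp}|e^tv(e^t\sigma)|^2d\sigma$ has period $\log\lambda\le1$. Denote its mean by $[v]^2$. The $L^2$ norms of $v$ on $A$ and on $A'=\{\frac14<|x|<4\}$ are both comparable to $[v]$, with absolute constants. This applies to $v=w$ and proves the first claim. By \eqref{eq:w} and \eqref{eq:Stokes} with $j=0$,
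\[
\|w\|_{H^1(A)}\le C(M+1)\|w\|_{L^2(A')}\le C(M+1)\delta,
\]
which gives \eqref{eq:reverse}.
\end{proof}

We now derive two exact identities on the unit sphere. Its metric is $g$, its differential operators carry the subscript $\sigma$, and $\top$ denotes the tangential part of a vector. On $\Sp$ write
\[
u=V+fx\quad(V\text{ tangent}),\qquad \eta=x\cdot\curl u=\curl_\sigma V,\qquad \tau=p+\tfrac12|V|^2-f .
\]
Since $\dv u=\divs V+2f+x\cdot\partial_ru$ and $x\cdot w=f+x\cdot\partial_ru$ there, incompressibility reads
\begin{equation}\label{eq:div}
\divs V+f=-x\cdot w .
\end{equation}

\begin{lemma}[Cauchy--Riemann system]
On $\Sp$,
\begin{equation}\label{eq:CR}
\ns\eta+x\times\ns\tau=\eta V+(\curl w)^\top-(1+f)\,x\times w .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\curl u$ and $H=p+\frac12|u|^2$, and extend $f=x\cdot u$ and $\eta=x\cdot\omega$ off the sphere. Apply the identity $\nabla(x\cdot v)=Sv+x\times\curl v$ to $u$ and to $\omega$. Since $S\omega=\curl w-\omega$, we get
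\[
\nabla f=w+x\times\omega,\qquad \nabla\eta=\curl w-\omega+x\times\curl\omega .
\]
The momentum equation is $\curl\omega+\omega\times u+\nabla H=0$. Its cross product with $x$ is therefore
\[
\nabla\eta-\curl w+(1+f)\,\omega-\eta u+x\times\nabla H=0 .
\]
On $\Sp$ the formula for $\nabla f$ gives $\omega^\top=x\times w-x\times\nabla f$, and $H-f-\frac12f^2=\tau$. Taking tangential parts yields \eqref{eq:CR}.
\end{proof}

The momentum flux tensor
\[
T=u\otimes u+pI-\nabla u-(\nabla u)^{t}
\]
is symmetric and satisfies $\dv T=0$. Let $\Pi$ be its restriction to the tangent planes of $\Sp$, and let $\Def V$ be the symmetric part of $\ns V$. Then, using \eqref{eq:div} for the trace,
\begin{equation}\label{eq:Pi}
\Pi=V\otimes V-2\Def V+(p-2f)g,\qquad \operatorname{tr}\Pi=2\tau+2\,x\cdot w .
\end{equation}

\begin{lemma}[Flux identity]
Let $T'=u\otimes w+w\otimes u+qI-\nabla w-(\nabla w)^t$. For every $k\in C^\infty(\Sp)$,
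\begin{equation}\label{eq:flux}
\int_{\Sp}\Pi:(\ns^2k+kg)\,d\sigma=\int_{\Sp}(T'x)\cdot(\ns k+kx)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $K(r\sigma)=rk(\sigma)$. Then $\nabla K=\ns k+k\sigma$ does not depend on $r$. On $\Sp$, the Hessian $\nabla^2K$ annihilates $x$ and restricts to $\ns^2k+kg$ on tangent planes. Since $\dv(T\nabla K)=T:\nabla^2K$, the divergence theorem shows that the left side of \eqref{eq:flux} equals
\[
\frac{d}{dr}\Big|_{r=1}\int_{\Sp}\big(r^2T(r\sigma)\sigma\big)\cdot\nabla K\,d\sigma .
\]
This is the right side, because $2T+x\cdot\nabla T=T'$.
\end{proof}

\section{Stability estimate and absorption argument when $\alpha$ is small}

\subsection{Distance to the Landau family}

\begin{proposition}\label{prop:stability}
For every solution of \eqref{eq:sns}--\eqref{eq:bound} there is a vector $c$ with $|c|<1$ such that
\[
(1-|c|)^{-1}\lesssim1,\qquad \|u-U_c\|_{L^2(A)}\lesssim\delta .
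\]
In particular, if $w\equiv0$ then $u$ is a Landau solution.
\end{proposition}

\begin{proof}
We may assume $\delta\le e^{-C_0(M+1)}$ for a large absolute constant $C_0$, since otherwise $c=0$ will do. Norms without a stated domain are taken on $\Sp$.

\medskip\noindent\textbf{Step 1: The trace of $\Pi$.}
By Stokes' theorem $\eta$ has mean zero, so it vanishes at some point $\sigma_0$. Add a constant to $p$ so that $\tau(\sigma_0)=0$. By \eqref{eq:CR} and Lemma \ref{lem:interior}(i),
\[
|\ns\eta+x\times\ns\tau|\le M|\eta|+O(\delta).
\]
Lemma \ref{lem:sim} and \eqref{eq:Pi} now give $|\eta|+|\tau|+|\operatorname{tr}\Pi|\lesssim\delta$.

\medskip\noindent\textbf{Step 2: The trace-free part of $\Pi$.}
By Lemma \ref{lem:sphere}(i), $V=\ns\psi+Y$ with $\psi(\sigma_0)=0$ and $\|Y\|_{L^\infty}+\|Y\|_{H^1}\lesssim\delta$. As $\delta$ is small, $|\ns\psi|\le M+1$. Hence $h=e^{-\psi/2}$ satisfies
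\begin{equation}\label{eq:h}
h+h^{-1}+|\ns h|\lesssim1,\qquad \ns\psi\otimes\ns\psi-2\ns^2\psi=4h^{-1}\ns^2h .
\end{equation}
Let $E$ be the trace-free part of $\ns^2h$. Then \eqref{eq:Pi}, \eqref{eq:h} and Step 1 give
\begin{equation}\label{eq:PiE}
\|\Pi-4h^{-1}E\|_{L^2}\lesssim\delta .
\end{equation}

Write $h=\ell+k$, where $\ell$ is the $L^2$ projection of $h$ onto the affine functions of $x$. Since $\ns^2\ell$ is a multiple of $g$, the trace-free part of $\ns^2k+kg$ is also $E$. Use this $k$ in \eqref{eq:flux}. By \eqref{eq:PiE}, the left side is $4\int h^{-1}|E|^2+O(\delta\|k\|_{H^2})$. On the right side, $T'=q(\sigma_0)I+O(\delta)$ by Lemma \ref{lem:interior}(i), and the constant term contributes $q(\sigma_0)\int k=0$. With Lemma \ref{lem:sphere}(ii) we obtain
\[
\|k\|_{H^2}^2\le C\|E\|_{L^2}^2\lesssim\int_{\Sp}\frac{|E|^2}{h}\,d\sigma\lesssim\delta\,\|k\|_{H^2}.
\]
Thus $\|k\|_{H^2}\lesssim\delta$.

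\medskip\noindent\textbf{Step 3: The Landau solution.}
Since $H^2(\Sp)\subset L^\infty$ and $\delta$ is small, $\ell\ge h/2$. So $\ell=\bar h\,(1-c\cdot x)$, where $\bar h$ is the mean of $h$ and $|c|<1$. Moreover $(1-|c|)^{-1}=\bar h/\min\ell\lesssim1$.

By \eqref{eq:Landau}, the tangential part of $U_c$ on $\Sp$ is $V_c=-2\ns\ell/\ell$. Therefore
\[
V-V_c=Y-2\,\frac{\ell\,\ns k-k\,\ns\ell}{h\ell},
\]
and \eqref{eq:h} gives $\|V-V_c\|_{H^1}\lesssim\delta$. By \eqref{eq:div}, applied to $u$ and to $U_c$, the radial parts differ by $-\divs(V-V_c)-x\cdot w$. Hence $\|u-U_c\|_{L^2(\Sp)}\lesssim\delta$. Finally,
\[
r\,(u-U_c)(r\sigma)=(u-U_c)(\sigma)+\int_1^rw(s\sigma)\,ds,
\]
which extends the bound from $\Sp$ to $A$. If $w\equiv0$, it shows that $u=U_c$ everywhere.
\end{proof}

The last assertion of the proposition is \v{S}ver\'ak's theorem \cite{S2011}. To prove each of our theorems it is now enough, by Lemma \ref{lem:interior}(ii), to show that $\delta=0$.

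\subsection{Absorption argument}

Differentiating \eqref{eq:RSS} at $\lambda=1$, and then applying $S$, gives
\begin{equation}\label{eq:generator}
w=-2\alpha\Lr u,\qquad Sw=-2\alpha\Lr w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:RSS} for small $\alpha$]
If $\alpha=0$ then $w=0$, so let $\alpha\neq0$. Take $c$ from Proposition \ref{prop:stability}. We first use the force $b(u)=\int_{\Sp}Tx\,d\sigma$ to show that $c$ is almost vertical.

Since $\dv T=0$, the flux of $T$ is the same through all spheres centered at the origin. So $b(u)$ is unchanged when $u$ is rescaled, and it rotates when $u$ is rotated. By \eqref{eq:RSS} it is fixed by every $\R(\theta)$, and hence is parallel to $e_3$.

For a unit vector $e$, let $\Phi=\frac12\curl(\chi\,e\times x)$, where $\chi$ is a fixed cutoff equal to $1$ near $\{|x|\le1\}$ and supported in $\{|x|<2\}$. Then $\dv\Phi=0$, $\Phi=e$ on the unit ball, and $\nabla\Phi$ has compact support in $A$. Integration by parts gives
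\[
b(u)\cdot e=-\int_AT:\nabla\Phi\,dx=-\int_A\big(u\otimes u:\nabla\Phi+u\cdot\Delta\Phi\big)\,dx .
\]
The same formula holds for $U_c$, and $|U_c|\lesssim1$ on $A$. Thus $|b(u)-b(U_c)|\lesssim\delta$. By \eqref{eq:beta}, $b(U_c)$ equals $c$ times a number not less than $16\pi$. It follows that $|c_1|+|c_2|\lesssim\delta$.

Let $U=U_{c_3e_3}$, so that $\Lr U=0$. The segment from $c$ to $c_3e_3$ lies in the closed ball of radius $|c|$. There the derivative of \eqref{eq:Landau} in the parameter is at most $C(1-|c|)^{-3}\lesssim1$ on $A$. Hence $\|u-U\|_{L^2(A)}\lesssim\delta$. Since $\Lr$ is skew-symmetric on $L^2(A)$, \eqref{eq:generator} and \eqref{eq:reverse} give
\[
\delta^2=-2\alpha\int_A\Lr(u-U)\cdot w\,dx=2\alpha\int_A(u-U)\cdot\Lr w\,dx\le e^{C(M+1)}|\alpha|\,\delta^2 .
\]
So $\delta=0$ when $|\alpha|<e^{-C(M+1)}$.
\end{proof}

\section{The DSS and RDSS cases}

\begin{proof}[Proof of Theorems \ref{thm:DSS} and \ref{thm:RDSS}]
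Theorem \ref{thm:DSS} is the case $\alpha=0$ of Theorem \ref{thm:RDSS}, where $d=2\pi$. In general $d\le2\pi$, so $t_0=\log\lambda\le1$ once $N\ge2\pi$.

Let $\tilde u(t,\theta,\phi)$ be the components of $e^tu(e^t\sigma)$ in the frame $(e_r,e_\theta,e_\phi)$. In these variables $S=\partial_t$ and $\Lr=\partial_\theta$, and \eqref{eq:RDSS} says that $\tilde u(t+t_0,\theta+\alpha,\phi)=\tilde u(t,\theta,\phi)$. For each $\phi$, therefore, $\tilde u$ has a Fourier series in the functions $e^{i(\xi t+m\theta)}$ with
\[
m\in\mathbb{Z},\qquad \xi t_0+m\alpha\in2\pi\mathbb{Z}.
\]
Only modes with $\xi\ne0$ occur in $\partial_t\tilde u$, which represents $w$. For such a mode, either $|m|>N$ or $|\xi|\ge d/t_0>N$. Use the norm $[\,\cdot\,]$ from the proof of Lemma \ref{lem:interior}(ii). Parseval's identity and \eqref{eq:reverse} give
\[
N^2[w]^2\le[Sw]^2+[\Lr w]^2\le C_1(M+1)^2[w]^2
\]
with $C_1$ absolute. If $N=C(M+1)$ with $C^2>C_1$, then $w=0$.
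\end{proof}

\section{Wirtinger argument when $\alpha$ is large}

\begin{proof}[Proof of Theorem \ref{thm:RSS} for large $\alpha$]
By \eqref{eq:generator}, the components of $w$ in the frame $(e_r,e_\theta,e_\phi)$ are $\theta$-derivatives, so they have mean zero in $\theta$. Wirtinger's inequality gives $\delta\le\|\Lr w\|_{L^2(A)}$. By \eqref{eq:generator} and \eqref{eq:reverse},
\[
2|\alpha|\,\delta\le2|\alpha|\,\|\Lr w\|_{L^2(A)}=\|Sw\|_{L^2(A)}\le C(M+1)\,\delta .
\]
So $\delta=0$ when $|\alpha|>C(M+1)$.
\end{proof}

\appendix

\section{Two standard facts on $\Sp$}

\begin{lemma}\label{lem:sphere}
{\rm(i)} A smooth tangent field $V$ with $\curl_\sigma V=\eta$ can be written as $\ns\psi+Y$, with $\psi$ smooth and $\|Y\|_{L^\infty}+\|Y\|_{H^1}\le C\|\eta\|_{L^\infty}$.

{\rm(ii)} If $k\in C^\infty(\Sp)$ is orthogonal to the affine functions and $E$ is the trace-free part of $\ns^2k$, then $\|k\|_{H^2}\le C\|E\|_{L^2}$.
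\end{lemma}

\begin{proof}
(i) Solve $\Ds\gamma=\eta$ and put $Y=x\times\ns\gamma$. Then $V-Y$ is curl-free, hence a gradient. Also $\|Y\|_{W^{1,4}}\le C\|\eta\|_{L^4}$, and $W^{1,4}(\Sp)\subset L^\infty$.

(ii) Bochner's formula gives $\int|E|^2=\frac12\int(\Ds k)^2-\int|\ns k|^2$. Only eigenvalues $\ge6$ of $-\Ds$ occur in $k$. So the right side is at least $\frac13\int(\Ds k)^2$, which controls $\|k\|_{H^2}^2$.
\end{proof}

\section{Similarity principle type lemma}

\begin{lemma}\label{lem:sim}
Let $\eta,\tau$ be smooth real functions on $\Sp$ with a common zero, and let $M,\varepsilon\ge0$. If
\[
|\ns\eta+x\times\ns\tau|\le M|\eta|+\varepsilon,
\]
then $|\eta|+|\tau|\le Ce^{CM}\varepsilon$.
\end{lemma}

\begin{proof}
Take an oriented stereographic coordinate $z$ that vanishes at the common zero. The metric is $\rho^2|dz|^2$ with $\rho=2/(1+|z|^2)$. The bounded function $W=\eta+i\tau$ on $\mathbb{C}$ satisfies
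\[
2|\bar\partial W|=\rho\,|\ns\eta+x\times\ns\tau|\le\rho\,(M|W|+\varepsilon).
\]
Hence $\bar\partial W=\mu W+\nu$ for measurable functions with $|\mu|\le M\rho$ and $|\nu|\le\varepsilon\rho$.

Let $\mathcal{C}F=\frac1{\pi z}*F$ be the Cauchy transform. The convolution $|z|^{-1}*\rho$ is bounded. So if $F/\rho$ is bounded, then $\mathcal{C}F$ is continuous, $|\mathcal{C}F|\le C\|F/\rho\|_{L^\infty}$, and $\bar\partial\,\mathcal{C}F=F$ in distributions. Put $s=\mathcal{C}\mu$, so that $|s|\le CM$. Then $\bar\partial(e^{-s}W)=e^{-s}\nu$, as one checks by mollifying $s$. Thus $e^{-s}W-\mathcal{C}(e^{-s}\nu)$ is a bounded entire function, and so is constant. Since $W(0)=0$,
\[
|e^{-s}W|\le2\|\mathcal{C}(e^{-s}\nu)\|_{L^\infty}\le Ce^{CM}\varepsilon .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLWX2025} J. Bang, C. Gui, H. Liu, Y. Wang and C. Xie. Rigidity of steady solutions to the Navier--Stokes equations in high dimensions and its applications. \emph{J. Eur. Math. Soc.}, 2025.

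\bibitem{GW2015} J. Guillod and P. Wittwer. Generalized scale-invariant solutions to the two-dimensional stationary Navier--Stokes equations. \emph{SIAM J. Math. Anal.}, 47:955--968, 2015.

\bibitem{KK2006} H. Kim and H. Kozono. A removable isolated singularity theorem for the stationary Navier--Stokes equations. \emph{J. Differential Equations}, 220:68--84, 2006.

\bibitem{KS2011} A. Korolev and V. \v{S}ver\'ak. On the large-distance asymptotics of steady state solutions of the Navier--Stokes equations in 3D exterior domains. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:303--313, 2011.

\bibitem{KT2021} H. Kwon and T.-P. Tsai. On bifurcation of self-similar solutions of the stationary Navier--Stokes equations. \emph{Commun. Math. Sci.}, 19, 2021.

\bibitem{L1944} L. D. Landau. A new exact solution of Navier--Stokes equations. \emph{Dokl. Akad. Nauk SSSR}, 43:286--288, 1944.

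\bibitem{LL1987} L. D. Landau and E. M. Lifshitz. \emph{Fluid Mechanics}, 2nd edition. Pergamon Press, 1987.

\bibitem{MT2012} H. Miura and T.-P. Tsai. Point singularities of 3D stationary Navier--Stokes flows. \emph{J. Math. Fluid Mech.}, 14:33--41, 2012.

\bibitem{O1971} M. Obata. The conjectures on conformal transformations of Riemannian manifolds. \emph{J. Differential Geom.}, 6:247--258, 1971.

\bibitem{PV2026} B. Pineau and V. Vicol. On rotated backwards self-similar solutions of the incompressible 3D Navier--Stokes equations. arXiv:2607.09619, 2026.

\bibitem{SZ2026} Y. Shi and L. Zhang. Rigidity of Landau solution in the rotated self-similar class. arXiv:2609.24261, 2026.

\bibitem{S2011} V. \v{S}ver\'ak. On Landau's solutions of the Navier--Stokes equations. \emph{J. Math. Sci.}, 179:208--228, 2011.

\bibitem{ST2000} V. \v{S}ver\'ak and T.-P. Tsai. On the spatial decay of 3-D steady-state Navier--Stokes flows. \emph{Comm. Partial Differential Equations}, 25:2107--2117, 2000.

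\bibitem{TX1998} G. Tian and Z. Xin. One-point singular solutions to the Navier--Stokes equations. \emph{Topol. Methods Nonlinear Anal.}, 11:135--145, 1998.

\bibitem{T2018} T.-P. Tsai. \emph{Lectures on Navier--Stokes Equations}. Graduate Studies in Mathematics 192, American Mathematical Society, 2018.

\bibitem{V1962} I. N. Vekua. \emph{Generalized Analytic Functions}. Pergamon Press, 1962.

\end{thebibliography}

\end{document}
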